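\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Diagonals of rational functions and lattice Green's functions:
the exact number of variables, integral monodromy, and modular levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

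\begin{document}

\maketitle

\begin{abstract}
Lattice Green's functions are diagonals of rational functions, and their differential equations show
regularities that have been established one lattice at a time. We prove three of them in general. Our main
result is that a non-rational diagonal whose minimal operator has highest logarithmic power $n$ at the origin
is the diagonal of a rational function of exactly $n+2$ variables, and of no fewer. This proves a conjecture
of Hassani, Maillard and Zenine, without their hypotheses of irreducibility and self-duality. The lower bound
was known; the construction attaining it is new. Next, for every tight-binding model in every dimension, we
factor the minimal operator of the Green's function into completely reducible blocks whose monodromy is
integral and alternately orthogonal and symplectic. For a connected $d$-dimensional lattice with positive
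hopping we prove $n=d-1$. Finally, in three dimensions a top block of order three is always modular, for a
genus-zero group $\Gamma_0(\ell)^+$ with $\ell$ one of $44$ squarefree integers. The level-thirty
uniformization that Nasr and Maillard found for the hyperkagome lattice is an instance of this rule.
\end{abstract}

\section{Introduction}

A tight-binding model with $\nu$ sites per cell in $d\ge1$ dimensions is given by a $\nu\times\nu$ matrix
$H(z)$ of Laurent polynomials in $z_j=e^{ik_j}$. Its lattice Green's function (LGF) is
\begin{equation}
G(E)=\frac1\nu\int_{[0,2\pi]^d}\frac{\rmd^dk}{(2\pi)^d}\;\Tr\,\big(E-H(e^{ik})\big)^{-1}.
\label{eq:lgf}
\end{equation}
As a power series in $t=1/E$ it is a \emph{diagonal}, that is, a series
\begin{equation}
f(t)=\sum_{j\ge0}R_{j,\dots,j}\,t^j
\label{eq:diag}
\end{equation}
formed from the Taylor coefficients $R_c$ of a rational function $R$ of several variables, regular at the
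origin. The multi-particle terms of the Ising susceptibility are diagonals~\cite{BBCHM}, and so are the
generating functions of all binomial sums~\cite{BLS}. A nonzero diagonal $f$ has a minimal linear differential
operator $L_f$, which is Fuchsian. We write $n(f)$ for the highest power of $\log t$ occurring in the local
solutions of $L_f$ at $t=0$.

The operators that have been computed follow three patterns. The first concerns the number of variables.
Hassani, Maillard and Zenine~\cite{HMZ} conjectured that the least number of variables needed in
\eqref{eq:diag} is $n(f)+2$, at least when $L_f$ is irreducible and homomorphic to its adjoint. The second
concerns the differential Galois group. The operators of the known LGFs have orthogonal or symplectic
groups~\cite{BHMW}, and the type follows the parity of $n$~\cite{HMZ}. The third is modularity. The cubic
lattices lead to third-order operators with modular parametrizations~\cite{Joyce,Guttmann}. Nasr and
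Maillard~\cite{NM} recently obtained a third-order operator for the hyperkagome lattice by guessing and
verification, showed that its group is orthogonal, and proved that it is uniformized by $\Gamma_0(30)^+$.
They noted that no earlier LGF seems to have a level with three prime factors.

The fact that these functions are periods does not account for the patterns. A diagonal in a hundred variables
is a period of a variety of large dimension, and the first pattern asserts that a local property of $L_f$
forces a presentation of small dimension. The other two patterns fail for diagonals in general. There are
diagonals whose operator is irreducible and not self-dual~\cite{AKM,HMZ}. The square of
${}_2F_1(\frac15,\frac45;1;t)$ is a diagonal with an orthogonal operator of order three, but its monodromy at
infinity has irrational trace, so its projective monodromy group is not commensurable with the modular group.

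We prove the first pattern for all diagonals and the other two for LGFs. The minimal number of variables of
any non-rational diagonal is $n(f)+2$ (Theorem~\ref{thm:variables}). The case $n=0$ says that a diagonal is
algebraic as soon as its minimal operator has no logarithm at the origin, which is stated
in~\cite{BCR,BSS} conditionally on a conjecture of Christol and Andr\'e. For any matrix $H$, the minimal
operator of $G$ is a product $L_{d-1}\cdots L_1L_0$ in which the monodromy of $L_k$ preserves a lattice and a
nondegenerate $(-1)^k$-symmetric form (Theorem~\ref{thm:integral}). For a connected lattice with positive
hopping, $n(G)=d-1$ and the top block $L_{d-1}$ is nontrivial (Theorem~\ref{thm:edge}). When $d=3$ and the top
block has order three, it is uniformized by one of $44$ genus-zero groups (Theorem~\ref{thm:modular}).

Several ingredients are due to others. The inequality ``number of variables $\ge n+2$'' was proved by Harder and
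Kramer-Miller~\cite{HKM}, who used it to settle hypergeometric examples and the Ap\'ery series; we recover it
along the way. The description of diagonals by vanishing cycles, and the fact that the coefficient of the
highest possible logarithm in a Picard--Fuchs equation is a diagonal, go back to
Christol~\cite{Christol85,Christol90} and Andr\'e~\cite[Ch.~IX]{Andre89}. Modularity of third-order equations is
known for pencils of K3 surfaces of Picard rank $19$~\cite{LY,Doran}. We add two arguments. One is a descent by
residues, which removes a dimension for each missing logarithm. The other shows that the \emph{minimal}
operator of an LGF, which is a priori only a complex subquotient of a Gauss--Manin system, keeps a rational
structure on its graded pieces.

\section{Vanishing periods and their limit weights}
\label{sec:hodge}

A \emph{family} is a morphism from a complex algebraic variety, possibly disconnected, to the $t$-line. We work
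over a Zariski-open set $S\subset\CC^*$ and shrink it whenever needed, so that all families in sight are
topological fibrations. Fix a base point $t_0\in S$ near $0$ and put $\pi=\pi_1(S,t_0)$. The local monodromy $T$
at $0$ is quasi-unipotent on every local system we consider, and we put $N=e^{-1}\log T^e$ for a sufficiently
divisible integer $e$.

We use the following standard results of mixed Hodge theory~\cite{Deligne,Schmid,SZ,Saito}. The word
\emph{variation} means an admissible, graded-polarizable variation of rational mixed Hodge structure whose
monodromy preserves a lattice. Its weight filtration is denoted by $W$.

\emph{(H1) Geometric variations.} The groups $H^j(Z_t)$ and $H^j_c(Z_t)$ of a family, and the cohomology of a
family of pairs, are variations, and the usual long exact sequences are sequences of variations. The Hodge
types $(p,q)$ of $H^j$ satisfy $0\le p,q\le j$. Those of $H^j_c$ satisfy $p,q\ge0$ and $p+q\le j$. If $Z_t$ is
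compact of dimension less than $j$, those of $H^j$ satisfy $p,q\ge1$.

\emph{(H2) Limits.} The fibre of a variation carries a limit mixed Hodge structure at $t=0$, functorially and
compatibly with tensor operations. Its weight filtration $M$ satisfies $NM_i\subset M_{i-2}$ and is unchanged
by a substitution $t=s^a$. If the variation is pure of weight $k$, then
$N^i\colon\Gr^M_{k+i}\to\Gr^M_{k-i}$ is an isomorphism. The steps of the limit Hodge filtration have the same
dimensions as those of a nearby fibre. If a family extends over $t=0$, the specialization map from $H^j_c(Z_0)$
to the limit of $H^j_c(Z_t)$ is a morphism of mixed Hodge structures.

\emph{(H3) Global monodromy.} The monodromy representation of a pure variation is semisimple. The invariants
of $\pi$ in any variation form a constant subvariation (the theorem of the fixed part).

If $U_t$ is smooth of pure dimension $m$, we identify $H_m(U_t)$ with $H^m_c(U_t)$ by Poincar\'e duality and
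give it the mixed Hodge structure of the latter, without a Tate twist. Its weights then lie between $0$ and
$m$.

\begin{lem}\label{lem:weights}
\emph{(a)} The functor $V\mapsto M_0V$ is exact on variations.

\emph{(b)} On $H_m(U_t)$ one has $M_{-1}=0$, $N^kW_k\subset M_0$ and $N^{k+1}W_k=0$ for every $k\ge0$.

\emph{(c)} If $X_t$ is smooth and projective of dimension $m$, then $M_0H_m(X_t)=N^mH_m(X_t)$.

\emph{(d)} If $Z_t$ is compact of dimension less than $j$, then $M_0H^j(Z_t)=0$.
\end{lem}

\begin{proof}
Part (a) is the strictness of morphisms of mixed Hodge structures. If all types of a variation satisfy
$a\le p\le b$, the same holds in the limit by (H2). Hodge symmetry then gives $a\le q\le b$, so the limit
weights lie in $[2a,2b]$. Taking $[a,b]=[0,k]$ on $W_k$ proves (b), and taking $a=1$ proves (d). In (c) the
limit weights lie in $[0,2m]$, and $N^m$ maps $\Gr^M_{2m}$ onto $\Gr^M_0=M_0$.
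\end{proof}

\emph{Periods.} Let $\mathcal U\to S$ be a smooth affine family of pure relative dimension $m$, and let $\eta$
be a regular relative $m$-form. For $\delta\in H_m(U_{t_0},\CC)$ write $\per(\delta)=\int_\delta\eta$, a germ of
holomorphic function at $t_0$. The map $\per$ intertwines monodromy with analytic continuation. The
Gauss--Manin connection has regular singularities, so a nonzero period $f=\per(\delta)$ has a Fuchsian minimal
operator $L_f$ over $\CC(t)$, whose solutions are spanned by the continuations of $f$:
\begin{equation}
\Sol(L_f)=\per\big(\CC[\pi]\,\delta\big).
\label{eq:sol}
\end{equation}
The highest logarithmic power $n(f)$ is the largest $n$ for which $N^n\ne0$ on this space.

We call $\per(\delta)$ a \emph{vanishing period of dimension $m$} if $\delta\in M_0H_m(U_{t_0},\CC)$. Taking
disjoint unions of families shows that these form a vector space $\cV_m$. We put $\cV_{-1}=0$. The basic source
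of such cycles is the Brillouin torus.

\begin{lem}\label{lem:torus}
Let $Q\in\CC[s,z_1^{\pm1},\dots,z_m^{\pm1}]$ satisfy $Q(0,z)=1$, and let
$U_s=\{z\in(\CC^*)^m:Q(s,z)\ne0\}$. For small $s$, the class $\gamma$ of the torus $|z_1|=\dots=|z_m|=1$ lies in
$M_0H_m(U_s)$.
\end{lem}

\begin{proof}
The family is smooth over $s=0$, with fibre $(\CC^*)^m$, and the torus lies in all fibres near $s=0$. Hence
$\gamma$ is the image under specialization of a generator of $H^m_c((\CC^*)^m)=\QQ(0)$. Apply (H2).
\end{proof}

\section{Descent: a missing logarithm removes a dimension}
\label{sec:descent}

Let $\mathcal U\to S$ be as above. After shrinking $S$ it is a dense open subset of a smooth projective family
$\mathcal X\to S$. Any such compactification will do; the boundary need not have normal crossings.

\begin{lem}\label{lem:residue}
If $\delta\in M_0H_m(U_t,\CC)$ maps to zero in $H_m(X_t,\CC)$, then $\per(\delta)\in\cV_{m-1}$.
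\end{lem}

\begin{proof}
For $m=0$ we have $U_t=X_t$ and $\delta=0$. Let $m\ge1$. The boundary $D_t=X_t\setminus U_t$ is a divisor,
because $U_t$ is affine. Choose a family of closed subsets $Z_t\subset D_t$ of dimension at most $m-2$ such that
the $U'_t=D_t\setminus Z_t$ form a smooth affine family. There are exact sequences
\[
H^{m-1}(D_t)\to H^m_c(U_t)\to H^m(X_t),\qquad
H^{m-1}_c(U'_t)\to H^{m-1}(D_t)\to H^{m-1}(Z_t).
\]
By Lemma~\ref{lem:weights}(a), $\delta$ comes from $M_0H^{m-1}(D_t)$. Since $M_0H^{m-1}(Z_t)=0$ by part (d), it
comes from a class $\delta'\in M_0H^{m-1}_c(U'_t)=M_0H_{m-1}(U'_t)$.

The composite map $H_{m-1}(U'_t)\to H_m(U_t)$ is, up to sign, the Leray tube map of the smooth divisor $U'_t$
in $X_t\setminus Z_t$. Therefore
\[
\int_\delta\eta=\pm2\pi i\int_{\delta'}\mathrm{Res}\,\eta ,
\]
where $\mathrm{Res}$ is the residue map in relative algebraic de Rham cohomology. The family $U'_t$ is affine, so
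$\mathrm{Res}\,\eta$ is represented by a regular relative $(m-1)$-form.
\end{proof}

\begin{prop}[Descent]\label{prop:descent}
Let $0\ne f\in\cV_m$. Then $n(f)\le m$, and
\begin{equation}
f=N^mg+f_1\qquad\text{with}\quad g\in\Sol(L_f),\quad f_1\in\cV_{m-1}.
\label{eq:descent}
\end{equation}
In particular, if $n(f)<m$ then $f\in\cV_{m-1}$.
\end{prop}

\begin{proof}
Write $f=\per(\delta)$ with $\delta\in M_0$, and put $V=\CC[\pi]\delta$. The bound on $n(f)$ follows from
\eqref{eq:sol} and Lemma~\ref{lem:weights}(b). Denote images in $H_m(X_t,\CC)$ by a bar. By
Lemma~\ref{lem:weights}(c), $\bar\delta$ lies in the image of $N^m$. By (H3), $\bar V$ has a $\pi$-invariant
complement, so $\bar\delta\in N^m\bar V$. Choose $\sigma\in V$ with $N^m\bar\sigma=\bar\delta$.

Lemma~\ref{lem:weights}(b) gives $N^m\sigma\in M_0$. Thus $\delta-N^m\sigma$ lies in $M_0$ and maps to zero in
$H_m(X_t,\CC)$, and its period $f_1$ lies in $\cV_{m-1}$ by Lemma~\ref{lem:residue}. The function
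$g=\per(\sigma)$ solves $L_f$ because $\sigma\in V$. If $n(f)<m$, then $N^mg=0$.
\end{proof}

The correcting cycle $N^m\sigma$ may be nonzero in homology even when its period vanishes. It is the choice of
$\sigma$ inside the monodromy span of $\delta$ that lets a property of the \emph{minimal} operator control the
geometry.

\begin{prop}\label{prop:start}
A diagonal in $r\ge2$ variables lies in $\cV_{r-2}$. The Green's function \eqref{eq:lgf}, as a function of
$t=1/E$, lies in $\cV_{d-1}$.
\end{prop}

\begin{proof}
Let $R=P/Q$ with $Q(0)=1$ be a rational function of $x_0,\dots,x_m$, where $m=r-1$. Substitute
$x_0=t/(x_1\cdots x_m)$ and let $U_t\subset(\CC^*)^m$ be the set where $Q\ne0$. By Cauchy's formula the diagonal
is
\[
\frac1{(2\pi i)^m}\int_\gamma R\,\frac{\rmd x_1}{x_1}\wedge\dots\wedge\frac{\rmd x_m}{x_m},\qquad
\gamma=\{|x_1|=\dots=|x_m|=|t|^{1/r}\}.
\]
The substitution $t=s^r$, $x_j=sz_j$ turns this family into that of Lemma~\ref{lem:torus}, so $\gamma\in M_0$.
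The torus $\gamma$ bounds in $\CC^m$, hence in the compactification $X_t=\PP^m$. Lemma~\ref{lem:residue}
applies. For $G$ the same argument works with $m=d$, $s=t$ and $Q=\det(1-tH(z))$.
\end{proof}

\section{From periods back to diagonals: the corner tori}
\label{sec:corner}

We now turn the term $N^mg$ of \eqref{eq:descent} into a diagonal. The idea is that of Christol and
Andr\'e~\cite{Christol85,Andre89}. We need it for open varieties and with an exact count of the variables.

\begin{lem}\label{lem:DL}
Let $A=\sum_cA_cx^c\in\CC[[x_0,\dots,x_m]]$ be algebraic, and let $a,b\in\ZZ_{\ge0}^{m+1}$. Then
$\sum_{j\ge0}A_{b+ja}\,t^j$ is the diagonal of a rational function of $m+2$ variables.
\end{lem}

\begin{proof}
By a theorem of Denef and Lipshitz~\cite[Theorem~6.2]{DL}, there is a rational power series
$R(x_0,\dots,x_{m+1})$ with $A_c=R_{c,|c|}$ for all $c$, where $|c|=c_0+\dots+c_m$. Put $a_{m+1}=|a|$ and
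$b_{m+1}=|b|$. The series in the statement is the diagonal of
\[
\sum_{c\in\ZZ_{\ge0}^{m+2}}R_{b_0+a_0c_0,\,\dots,\,b_{m+1}+a_{m+1}c_{m+1}}\;x^c .
\]
This series is rational, as one sees by treating one variable at a time. If $a_i>0$, remove the terms of degree
less than $b_i$ in $x_i$, divide by $x_i^{b_i}$, average over multiplication of $x_i$ by the $a_i$-th roots of
unity, and rename $x_i^{a_i}$ as $x_i$. If $a_i=0$, take the coefficient of $x_i^{b_i}$ and divide it by
$1-x_i$. Each step preserves rational functions regular at the origin.
\end{proof}

For a Puiseux series $F$, let $[F]$ be the sum of its terms with exponent in $\ZZ_{\ge0}$.

\begin{prop}\label{prop:corner}
Let $g$ be any period of a smooth affine family of relative dimension $m$. Then $N^mg$ is a Puiseux series at
$t=0$, and $[N^mg]$ is the diagonal of a rational function of $m+2$ variables.
\end{prop}

\begin{proof}
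\emph{Topological part.} By resolution of singularities, $\mathcal U$ is a dense open subset of a smooth variety
$\mathcal Y$ of dimension $m+1$, proper over the $t$-line, whose boundary $\mathcal Y\setminus\mathcal U$ is a
divisor with simple normal crossings. The boundary contains the fibre $Y_0$. Near a point of $Y_0$ there are
coordinates in which the boundary is $x_0\cdots x_k=0$ and
\[
t=x_0^{a_0}\cdots x_k^{a_k},\qquad a_i\ge0\ \text{not all zero}.
\]
The nearby part of $U_t$ has the homotopy type of $\gcd(a_0,\dots,a_k)$ disjoint real tori of dimension $k$. If
$a_i>0$, the monodromy acts on them by rotating $x_i$ through $2\pi/a_i$. Call the point a \emph{corner} if
$k=m$. There are finitely many corners.

We claim that $N^mH_m(U_t)$ lies in the span of the tori at the corners. We follow Grothendieck's proof of the
monodromy theorem~\cite{SGA7}. Let $\widetilde{\mathcal U}$ be the pullback of $\mathcal U$ to the universal cover
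of a small punctured disc, let $\jmath\colon\widetilde{\mathcal U}\to\mathcal Y$ be the natural map, and put
$\Psi^q=(R^q\jmath_*\CC)|_{Y_0}$. Properness gives a $T$-equivariant spectral sequence
\[
H^p(Y_0,\Psi^q)\ \Longrightarrow\ H^{p+q}(U_t,\CC).
\]
The stalks of $\Psi^q$ are the groups $H^q$ of the tori just described. So $T^e$ acts trivially on every $\Psi^q$
for a suitable $e$, and $\Psi^m$ is supported at the corners. The resulting filtration
$H^m(U_t)=\Phi^0\supset\Phi^1\supset\dots\supset\Phi^{m+1}=0$ therefore satisfies $N\Phi^p\subset\Phi^{p+1}$,
and $\Phi^1$ consists of the classes vanishing on all corner tori. Hence $N^m\Phi^1=0$, which is the dual of the
claim.

\emph{Algebraic part.} It remains to compute the period of a corner torus. We may take the $x_i$ to be algebraic
local equations of the boundary, one of them multiplied by a root of a unit. Then
\[
\eta\wedge\frac{\rmd t}{t}=x^{-b}A(x)\,\frac{\rmd x_0}{x_0}\wedge\dots\wedge\frac{\rmd x_m}{x_m}
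\]
with $b\in\ZZ_{\ge0}^{m+1}$ and $A$ a convergent algebraic power series. Write $a=ha'$ with $a'$ primitive. On a
corner torus the $|x_i|$ are constant and $x^{a'}=\xi$, where $\xi^h=t$. The mean of a monomial $x^c$ over this
torus is $\xi^j$ if $c=ja'$, and is zero if $c\notin\ZZ a'$. The period is thus a constant multiple of
$\sum_{j\in\ZZ}A_{b+ja'}\,\xi^j$, with finitely many negative $j$. The terms with exponent in $\ZZ_{\ge0}$ sum to
$\sum_{j\ge0}A_{b+ja}\,t^j$, and Lemma~\ref{lem:DL} applies.
\end{proof}

\section{The minimal number of variables}
\label{sec:variables}

\begin{thm}\label{thm:variables}
Let $K$ be a subfield of $\CC$, let $0\ne f\in K[[t]]$, and let $m\ge0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $f$ is the diagonal of a rational function of $m+2$ variables with coefficients in $K$.
\item[(b)] $f$ is the diagonal of some rational function, and $n(f)\le m$.
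\item[(c)] $f\in\cV_k$ for some $k\le m$.
\end{enumerate}
In particular, the minimal number of variables of a non-rational diagonal $f$ is exactly $n(f)+2$.
\end{thm}

\begin{proof}
Replacing one variable by a product of two shows that a diagonal in $r$ variables is also one in $r+1$ variables.
Propositions~\ref{prop:start} and~\ref{prop:descent} give (a)$\Rightarrow$(b). Under (b),
Proposition~\ref{prop:start} puts $f$ in some $\cV_k$, and Proposition~\ref{prop:descent} lowers $k$ as long as
$k>m$. This gives (c).

Assume (c). Iterating \eqref{eq:descent} gives $f=\sum_{j=0}^kN^jg_j$, where $g_j$ is a period of a family of
relative dimension $j$. Since $f$ is a power series, $f=[f]=\sum_j[N^jg_j]$. By Proposition~\ref{prop:corner},
$f$ is the diagonal of a rational function $P/Q$ of $m+2$ variables over $\CC$, with $Q(0)=1$. The coefficients
of $P$ and $Q$ generate a finitely generated $K$-algebra. Reducing modulo a maximal ideal gives a rational
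function with the same diagonal over a finite extension $K'$ of $K$. Its trace to $K$, divided by $[K':K]$,
proves (a).

The last assertion follows because the diagonals in one variable are the rational functions.
\end{proof}

For example, a binomial sum whose minimal operator has order $q\ge2$ and maximally unipotent monodromy at the
origin is a diagonal in exactly $q+1$ variables, however many summations define it. For the Calabi--Yau
operators of order four the number is five. We record three further consequences.

\begin{cor}\label{cor:diag}
Let $f\ne0$ be a diagonal and put $n=n(f)$.

\emph{(i)} $f$ is algebraic if and only if $n=0$.

\emph{(ii)} At no point of $\PP^1$ does a solution of $L_f$ involve a logarithmic power greater than $n$.

\emph{(iii)} Let $a\in\PP^1$, let $N_a$ be the logarithm of the unipotent part of the monodromy at $a$, and let
$g$ be a solution of $L_f$ that is a power series in $t-a$ (in $1/t$ if $a=\infty$). If
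$g\in N_a^n\,\Sol(L_f)$, then $g$ is a diagonal. If $L_f$ is irreducible, the converse holds.
\end{cor}

\begin{proof}
The theorem and Proposition~\ref{prop:descent} give $f\in\cV_n$. Periods of zero-dimensional families are
algebraic, and algebraic functions have finite monodromy. This proves (i). By \eqref{eq:sol}, all solutions of
$L_f$ are periods of an $n$-dimensional family. Lemma~\ref{lem:weights}(b) and Proposition~\ref{prop:corner},
applied at $a$ in place of $0$, give (ii) and the first half of (iii).

Suppose that $L_f$ is irreducible and that $g\neq0$ is a diagonal. Then $L_g=L_f$, and (ii) applied to both $f$
and $g$ shows that the highest logarithmic power at $a$ is $n$. Working at $a$, we get $g=N_a^ng_1+g_2$ with
$g_1\in\Sol(L_f)$ and $g_2\in\cV_{n-1}$. If $g_2$ were nonzero, its minimal operator would be $L_f$ and would have
logarithmic power at most $n-1$ at $a$. So $g_2=0$.
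\end{proof}

Part (i) makes the local algebraicity test of Bostan, Salvy and Singer~\cite{BSS} unconditional for diagonals.
Part (iii) determines which power-series solutions are diagonals, in agreement with a further prediction
of~\cite{HMZ}.

\section{Every lattice: integral orthogonal and symplectic factors}
\label{sec:integral}

We return to the Green's function. In this section $H$ is any square matrix of complex Laurent polynomials, and
$N$ and $M$ refer to $t=1/E=0$. Put $P(E,z)=\det(E-H(z))$ and $U_E=\{z\in(\CC^*)^d:P(E,z)\ne0\}$. Up to a
constant factor, $G$ is the period over the Brillouin torus $\gamma$ of
\begin{equation}
\eta=\frac{\partial_EP}{P}\,\frac{\rmd z_1}{z_1}\wedge\dots\wedge\frac{\rmd z_d}{z_d},
\qquad\text{for which}\qquad
\rmd E\wedge\eta=\frac{\rmd P}{P}\wedge\frac{\rmd z_1}{z_1}\wedge\dots\wedge\frac{\rmd z_d}{z_d}.
\label{eq:dlog}
\end{equation}
The second identity comes from the trace in \eqref{eq:lgf}. It is the property that separates LGFs from general
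diagonals.

\begin{thm}\label{thm:integral}
The monic minimal operator of $G$ factors over $\CC(E)$ as
\[
L_G=L_{d-1}\cdots L_1L_0,
\]
where some factors may equal $1$, with the following properties.

\emph{(a)} $\Sol(L_k)$ is the complexification of a polarized variation of integral Hodge structure of weight
$k$, with types $p,q\ge0$. In particular $L_k$ is completely reducible, and its monodromy preserves a lattice
$\Lambda_k$ of rank $\operatorname{ord}L_k$ together with a nondegenerate $(-1)^k$-symmetric integral form. Its
differential Galois group lies in an orthogonal group for even $k$ and in a symplectic group for odd $k$.

\emph{(b)} The function $y=L_{d-2}\cdots L_0\,G$ generates $\Sol(L_{d-1})$ under monodromy and lies in
$N^{d-1}\Sol(L_{d-1})$. One has $L_{d-1}\ne1$ if and only if $n(G)=d-1$.
\end{thm}

The difficulty is that $\Sol(L_G)$ is a quotient of a space of cycles by the kernel of $\per$, and this kernel is
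defined by complex linear conditions. We control it with Deligne's splitting $V_\CC=\bigoplus I^{p,q}$ of a mixed
Hodge structure~\cite{Deligne}. This splitting is functorial and compatible with tensor operations, and it
satisfies $W_k=\bigoplus_{p+q\le k}I^{p,q}$ and $F^a=\bigoplus_{p\ge a}I^{p,q}$.

Let $V$ be the base fibre of a variation. Each point of the universal cover of $S$ gives a splitting of $V_\CC$ by
parallel transport, and the limit at $t=0$ gives one more. We call these the \emph{bigradings} of $V$. Let
$\cA\subset\mathrm{End}(V_\CC)$ be the linear span of the monodromy group. The next lemma adapts the proof of
Andr\'e's normality theorem~\cite{Andre92}.

\begin{lem}\label{lem:bigrading}
The algebra $\cA$ is homogeneous for every bigrading. If $w\in V_\CC$ is homogeneous for one bigrading, then the
subspace $\cA w$ is homogeneous for all of them.
\end{lem}

\begin{proof}
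Let $\mathcal G$ be the Zariski closure of the monodromy group. It is defined over $\QQ$ and spans $\cA$. By
Chevalley's theorem, $\mathcal G$ is the stabilizer of a rational line in a space $\mathsf T$ built from $V$ by
sums, tensor products and duals. Monodromy preserves a lattice, so it acts on this line by a character $\chi$ with
values $\pm1$. Let $\mathsf T^\chi$ be the full $\chi$-eigenspace. Then $\mathcal G$ is exactly the group of
elements of $\mathrm{GL}(V_\CC)$ acting on $\mathsf T^\chi$ by a scalar.

Apply (H3) to $\mathsf T\otimes\chi$. It shows that $\mathsf T^\chi$ is a mixed Hodge substructure, and that it is
the same one at all points and in the limit. View two bigradings as homomorphisms
$h,h'\colon(\CC^*)^2\to\mathrm{GL}(V_\CC)$. They preserve $\mathsf T^\chi$ and agree on it. Hence $h(\lambda)$
normalizes $\mathcal G$, and $h(\lambda)^{-1}h'(\lambda)\in\mathcal G$. The first fact shows that $\cA$ is
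homogeneous. If $w$ is an eigenvector of $h$, then $\cA w$ is stable under $h$ and $\mathcal G$, and so under
$h'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Let $V_\gamma=\QQ[\pi]\gamma\subset H_d(U_E)$, and let $K_\eta\subset H_d(U_E,\CC)$ be the kernel of $\per$.
By \eqref{eq:sol},
\[
\Sol(L_G)\cong V_{\gamma,\CC}\big/(V_{\gamma,\CC}\cap K_\eta).
\]
Throughout the proof, $\Gr$ refers to the weight filtration $W$.

\emph{Step 1: the cycle.} By Lemmas~\ref{lem:torus} and~\ref{lem:weights}, $\gamma$ lies in the summand
$M_0=I^{0,0}$ of the limit. By Lemma~\ref{lem:bigrading}, $V_{\gamma,\CC}$ is homogeneous for all bigradings. As
$V_\gamma$ is rational, it is a mixed Hodge substructure at every point. It maps to zero in $H_d(\PP^d)$, so it
lies in the image of $H^{d-1}(\PP^d\setminus U_E)$. Its weights are therefore between $0$ and $d-1$.

\emph{Step 2: a primitive of the form.} We construct the extension attached to the symbol $\{P,z_1,\dots,z_d\}$;
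compare~\cite{DK}. Let $\mathbb T=(\CC^*)^{d+1}$, with coordinates $u_0,\dots,u_d$. Embed $U_E$ in
$\mathbb T\times\{0\}$ by $z\mapsto(P(E,z),z)$. Let $Y_E\subset\mathbb T\times\CC$ be the disjoint union of this
copy of $U_E$ and the $d+1$ tori $\{u_i=1\}\times\{i+1\}$. It is closed, smooth and of dimension $d$. Put
\[
B=H^{d+1}(\mathbb T\times\CC,\,Y_E).
\]
Restriction maps $H^d(\mathbb T)$ isomorphically onto $H^d$ of the union of the $d+1$ tori, and
$H^{d+1}(Y_E)=0$. The sequence of the pair thus reduces to an exact sequence of variations
\begin{equation}
0\to H^d(U_E)\to B\to H^{d+1}(\mathbb T)=\QQ(-d-1)\to0.
\label{eq:ext}
\end{equation}
The form $\bigwedge_i\rmd u_i/u_i$ has logarithmic poles at infinity and vanishes on $Y_E$ for reasons of dimension.
It defines a class $\omega_E\in F^{d+1}B$, whose image in $H^{d+1}(\mathbb T,\CC)$ is a fixed generator. All types
of $H^d(U_E)$ have $p,q\le d$, so $\omega_E$ spans $F^{d+1}B=I^{d+1,d+1}$.

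A relative cycle is transported from $E$ to $E'$ by adding the chain swept out by the part of its boundary that
lies in $U_E$. The pullback of $\bigwedge_i\rmd u_i/u_i$ to this chain is $\rmd E\wedge\eta$, by \eqref{eq:dlog}.
Hence
\begin{equation}
\nabla_{\rmd/\rmd E}\;\omega_E=\pm[\eta_E]\in H^d(U_E,\CC).
\label{eq:nabla}
\end{equation}

\emph{Step 3: rationality of the graded kernel.} Transport all $\omega_E$ and $[\eta_E]$ to the base fibre, with
$E$ running over the universal cover. Let $\widehat C$ be the span of the $\omega_E$, and let $C$ be the span of
the $[\eta_E]$. Then $K_\eta$ is the annihilator of $C$. By \eqref{eq:nabla}, $C$ is spanned by the differences
$\omega_E-\omega_{E'}$, so
\[
C=\widehat C\cap H^d(U_E,\CC).
\]
Let $\omega$ be the class at the base point and $\cA$ the monodromy algebra of $B$. Clearly
$\cA\omega\subset\widehat C$. Conversely, $\cA\omega$ is homogeneous for every bigrading by
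Lemma~\ref{lem:bigrading}, and it maps onto the last term of \eqref{eq:ext}. It therefore contains the line
$I^{d+1,d+1}=\CC\omega_E$ of each point. So $\widehat C=\cA\omega$, and both $\widehat C$ and $C$ are homogeneous
for all bigradings.

Use the grading by $p+q$ at the base point to identify $B_\CC$ with $\Gr B_\CC$, and $\mathrm{End}(B_\CC)$ with
$\mathrm{End}(\Gr B_\CC)$. This sends each homogeneous subspace to its associated graded. Since $\cA$ and $\omega$
are homogeneous,
\[
\Gr\widehat C=(\Gr\cA)\cdot\Gr_{2d+2}B_\CC .
\]
The right-hand side is defined over $\QQ$, because $\cA$ and $W$ are. Hence
$\Gr C=\Gr\widehat C\cap\Gr H^d(U_E,\CC)$ is defined over $\QQ$. Poincar\'e duality is a perfect pairing of mixed
Hodge structures with values in $\QQ(-d)$. It follows that $K_\eta$ is homogeneous for all bigradings and that
$\Gr K_\eta$ is defined over $\QQ$.

\emph{Step 4: the factors.} The filtration $W$ induces a monodromy-invariant filtration of $\Sol(L_G)$. Since $L_G$
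is Fuchsian, this gives a factorization with $\Sol(L_k)\cong\Gr_k\Sol(L_G)$. The spaces $V_{\gamma,\CC}$ and
$K_\eta$ are homogeneous for the same gradings, so
\[
\Sol(L_k)\cong\Gr_kV_{\gamma,\CC}\big/\big(\Gr_kV_{\gamma,\CC}\cap\Gr_kK_\eta\big).
\]
By Steps 1 and 3, numerator and denominator come from rational subvariations of the polarized variation
$\Gr_kH_d(U_E)$. The quotient is isomorphic to the orthogonal complement of the denominator in the numerator. This
is again a rational subvariation, so the polarization is nondegenerate on it, and its integral classes form the
lattice $\Lambda_k$. Complete reducibility follows from (H3). The Galois group of a Fuchsian operator is the
Zariski closure of its monodromy group. This proves (a).

The function $y$ is the image of $\gamma$ in the top quotient, up to a constant, so it generates that quotient and
lies in its $M_0$. As in Lemma~\ref{lem:weights}(c), this $M_0$ is the image of $N^{d-1}$. Thus $L_{d-1}\ne1$
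implies $n(G)\ge d-1$, and equality holds by Propositions~\ref{prop:start} and~\ref{prop:descent}. If
$L_{d-1}=1$, then $\Sol(L_G)$ is a subquotient of $W_{d-2}$, which $N^{d-1}$ annihilates. This proves (b).
\end{proof}

\section{The band edge and the top logarithm}
\label{sec:edge}

Call $H$ a \emph{crystal} of dimension $d$ if it is the Bloch matrix of a connected graph with a free action of
$\ZZ^d$, finitely many orbits of vertices and edges, positive symmetric periodic hopping amplitudes, and a real
periodic potential. The cubic, diamond and hyperkagome lattices are crystals.

\begin{thm}\label{thm:edge}
For every crystal of dimension $d\ge2$ one has $n(G)=d-1$. Consequently $L_{d-1}\ne1$, and the minimal number of
variables of $G$ as a diagonal is $d+1$.
\end{thm}

The proof continues the density of states through the upper band edge to imaginary momenta. The nondegeneracy of
that edge is classical (compare~\cite{KS}), and volumes of positive real loci are used in a similar way in mirror
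symmetry~\cite{AGIS}.

\begin{proof}
Shift $E$ so that the potential is nonnegative. For $x\in\RR^d$ the matrix $H(e^x)$ is nonnegative and irreducible.
Its Perron eigenvalue $\lambda(x)$ is simple, hence real-analytic. It is even because
$H(e^{-x})=H(e^x)^{\!\top}$, and $\log\lambda$ is convex by Kingman's theorem~\cite{Kingman}. Put
$E_0=\lambda(0)$.

\emph{The edge.} Let $\psi$ be the positive eigenvector of $H(1)$. For real $k$ and a vector with entries
$w_a=\psi_a\phi_a$,
\[
\big\langle w,(E_0-H(e^{ik}))w\big\rangle
=\frac12\sum_{\epsilon:\,a\to b+j}h_\epsilon\,\psi_a\psi_b\,\big|\phi_a-e^{ik\cdot j}\phi_b\big|^2 .
\]
The sum runs over oriented edges modulo translation, $j\in\ZZ^d$ is the change of cell, and $h_\epsilon>0$ is the
hopping amplitude. Join a vertex where $|\phi_a|$ is largest to its translates by the $d$ basis vectors. Summing
along these paths bounds the right-hand side below by $c\,\|w\|^2\sum_l|1-e^{ik_l}|^2$ with $c>0$. So the spectrum
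just below $E_0$ comes only from the single band $\lambda(ik)$ near $k=0$, and the Hessian of $\lambda$ at $0$ is
positive definite.

For a unit vector $\theta$ and $E$ near $E_0$, the equation $\lambda(r\theta)=E$ therefore has the solution
$r^2=(E-E_0)\,\beta(E,\theta)$, with $\beta$ holomorphic in $E$ and positive for real $E$. Put
$\varphi(E)=d^{-1}\int\beta^{d/2}\,\rmd\theta$, which is holomorphic at $E_0$. Then, for $E$ near $E_0$,
\begin{align*}
\mathrm{vol}\{k\text{ near }0:\lambda(ik)\ge E\}&=(E_0-E)^{d/2}\varphi(E)&&(E<E_0),\\
\Omega(E):=\mathrm{vol}\{x\in\RR^d:\lambda(x)\le E\}&=(E-E_0)^{d/2}\varphi(E)&&(E>E_0).
\end{align*}
The derivative of the first volume is a constant multiple of the density of states. The density of states is
proportional to $G(E+i0)-G(E-i0)$, so it solves $L_G$. Continuing it halfway around $E_0$ shows that $\Omega'$
solves $L_G$ just to the right of $E_0$.

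\emph{Growth at infinity.} By convexity, $\lambda$ has positive radial derivative away from $0$. Hence $\Omega$ is
real-analytic on $(E_0,\infty)$, and $\Omega'$ solves $L_G$ on this whole interval. Convexity also gives
$\log\lambda(x)\ge c_1|x|$ for large $|x|$, while the entries of $H(e^x)$ give $\log\lambda(x)\le c_2|x|$. Thus
$\Omega(E)$ lies between two positive multiples of $(\log E)^d$ for large $E$.

Now $\Omega'$ is a polynomial of degree at most $n(G)$ in $\log E$ whose coefficients are Puiseux series in $1/E$.
So $\Omega$ is asymptotic to a constant times $E^\alpha(\log E)^j$ with $j\le n(G)+1$. This forces $\alpha=0$ and
$j=d$, whence $n(G)\ge d-1$. Propositions~\ref{prop:start} and~\ref{prop:descent} give the opposite inequality.
The remaining claims follow from Theorems~\ref{thm:integral} and~\ref{thm:variables}.
\end{proof}

Two consequences follow. \emph{(i) The Green's function determines the dimension.} No matrix of Laurent polynomials
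in fewer than $d$ variables has the Green's function of a $d$-dimensional crystal. \emph{(ii) The parity rule holds
for crystals.} If $L_G$ is irreducible, it equals $L_{d-1}$. Its Galois group is then orthogonal when $n(G)$ is even
and symplectic when $n(G)$ is odd, as conjectured in~\cite{HMZ}.

\begin{rem}[The parity rule fails for general diagonals]
Let $a\in\QQ[[t]]$ be a nonzero solution of
\[
a''+\frac{3(t^2+12)}{16(t^2-4)^2}\,a=0 .
\]
The exponent differences at $2,-2,\infty$ all equal $\frac12$. The monodromy is the quaternion group of order
eight, acting irreducibly, and $a$ is algebraic. The series $f=a(t)\,{}_2F_1(\frac12,\frac12;1;t)$ is a diagonal, by
Lemma~\ref{lem:DL} applied to $a(x_0x_1)(1-x_0)^{-1/2}(1-x_1)^{-1/2}$. The equations of the two factors have no
common finite singularity. So $\Sol(L_f)$ is the external tensor product of two irreducible symplectic
representations, and it is irreducible and orthogonal. Yet $n(f)=1$. Most examples in~\cite{HMZ} are diagonals of
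$1/Q$ with $Q$ irreducible; we do not claim that $f$ has this form.
\end{rem}

\section{Order three: modular uniformization at one of 44 levels}
\label{sec:modular}

For a three-dimensional crystal, Theorems~\ref{thm:integral} and~\ref{thm:edge} show that $L_2$ has order at least
three. We now prove that the smallest order forces modularity. For squarefree $\ell$, let $\Gamma_0(\ell)^+$ be the
extension of $\Gamma_0(\ell)$ by all its Atkin--Lehner involutions. It has a single cusp. We use two classical
facts. By Helling's theorem~\cite{Helling}, every subgroup of $\mathrm{PSL}_2(\RR)$ commensurable with
$\mathrm{PSL}_2(\ZZ)$ is conjugate under $\mathrm{PGL}_2(\QQ)^+$ to a subgroup of some $\Gamma_0(\ell)^+$ with
$\ell$ squarefree. The squarefree $\ell$ for which $\Gamma_0(\ell)^+$ has genus zero are~\cite{CN,Cummins}
\begin{equation}
\begin{gathered}
1,2,3,5,6,7,10,11,13,14,15,17,19,21,22,23,26,29,30,31,33,34,\\
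35,38,39,41,42,46,47,51,55,59,62,66,69,70,71,78,87,94,95,105,110,119 .
\end{gathered}
\label{eq:levels}
\end{equation}
For these $\ell$, let $J_\ell(\tau)$ generate the field of modular functions of $\Gamma_0(\ell)^+$.

\begin{thm}\label{thm:modular}
Let $d=3$ and suppose that $L_2$ has order three. Then there is a level $\ell$ in \eqref{eq:levels} such that the
projective monodromy group of $L_2$ is a subgroup of finite index in $\Gamma_0(\ell)^+$, acting through the
symmetric square. Moreover there are rational functions $r,\rho_0,\rho_1,\rho_2\in\CC(E)$, with $r$ nonconstant,
and a square root $v$ of a nonzero polynomial in $E$, such that
\begin{equation}
J_\ell(\tau)=r(E),\qquad
L_1L_0\,G=\frac{\rho_0\,\varpi+\rho_1\,\varpi'+\rho_2\,\varpi''}{v},\qquad
\varpi=\frac{\rmd E}{\rmd\tau}.
\label{eq:closed}
\end{equation}
Here primes denote $\rmd/\rmd E$, and $\tau(E)$ is a branch on which the monodromy at $E=\infty$ acts by a
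translation.
\end{thm}

\begin{proof}
\emph{The group.} By Theorem~\ref{thm:integral}, $\Lambda_2$ is a ternary lattice with $N^2\ne0$ and $N^3=0$. The
image of $N^2$ is a rational isotropic line. So $\Lambda_2\otimes\QQ$ is similar to the space of binary quadratic
forms with its discriminant, and its orthogonal group is $\{\pm1\}\times\mathrm{PGL}_2(\QQ)$. The first factor is
detected by the determinant.

A variation of pure type $(1,1)$ has $N=0$, so the Hodge numbers are $(1,1,1)$. The line $F^2$ is isotropic and not
real. It is therefore spanned by a form $(X-\tau Y)^2$, where $\tau$ is a holomorphic function on the universal
cover of $S$ with non-real values. After a rational change of basis we have $\mathrm{Im}\,\tau>0$. The projective
monodromy group $\Gamma$ acts on $\tau$ by M\"obius transformations, so it lies in $\mathrm{PGL}_2(\QQ)^+$.

The stabilizer of $\Lambda_2$ in this group contains $\Gamma$ and is commensurable with $\mathrm{PSL}_2(\ZZ)$. By
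Helling's theorem we may assume $\Gamma\subset\Gamma_0(\ell)^+$ with $\ell$ squarefree. The monodromy at $E=\infty$
is parabolic, since $N\neq0$. As there is only one cusp, we may assume that it fixes $i\infty$.

\emph{The level.} A parabolic element has no fixed point in the upper half-plane, so $\tau$ is not constant. It
induces a holomorphic map from $S$ to the modular curve of $\Gamma_0(\ell)^+$. This map extends over the punctures,
by Borel's extension theorem~\cite{Borel} applied on a finite cover where the group is torsion-free. The compact
modular curve is thus dominated by $\PP^1$ and has genus zero. So $\ell$ appears in \eqref{eq:levels}, and
$J_\ell(\tau)=r(E)$ with $r$ rational. Away from finitely many points $r$ is a finite covering, so $\Gamma$ has
finite index.

\emph{The closed form.} Let $\Sigma=\{\tau,E\}$ be the Schwarzian derivative. The functions
$\varpi,\tau\varpi,\tau^2\varpi$ are a basis of solutions of $w'''+2\Sigma w'+\Sigma'w=0$. This equation is
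Fuchsian, being the symmetric square of the normal form of the pullback by $r$ of the uniformizing equation. Its
monodromy is the representation of $\Gamma$ on binary quadratic forms, with determinant one. The determinant
character of $L_2$ is a quadratic character of $\pi$, hence is the monodromy of the square root $v$ of a polynomial.

The span of the $\tau^j\varpi/v$ is therefore isomorphic to $\Sol(L_2)$ as a representation of $\pi$. Such an
isomorphism is given by a differential operator of order at most two. By Cramer's rule its coefficients are
single-valued and of moderate growth, hence rational. The image of $N^2$ is spanned by $\varpi/v$ on one side, and
by $L_1L_0G$ on the other by Theorem~\ref{thm:integral}(b). Since $v'/v$ is rational, \eqref{eq:closed} follows.
\end{proof}

No assumption is made on the geometry of the Fermi surface, which need not be a K3 surface. For the hyperkagome
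operator of~\cite{NM}, formula \eqref{eq:closed} has the shape of the closed form obtained there, with $\ell=30$.
Orthogonality, genus zero, a possible quadratic twist and possible derivative terms are thus common to all lattices
whose top block has order three.

The list \eqref{eq:levels} also limits what further examples can look like. Every prime dividing $\ell$ is one of
the fifteen primes dividing the order of the Monster. No entry has four prime factors, so the count of three reached
by the hyperkagome lattice is the maximum for $\ell$. It is attained only at $30$, $42$, $66$, $70$, $78$, $105$ and
$110$.

\section{Conclusion}

The number of variables of a diagonal is read off from its minimal operator at the origin: it is the highest
logarithmic power plus two. For a crystal of dimension $d$ that power is $d-1$. The minimal operator of every lattice
Green's function is a product of blocks with integral monodromy, alternately orthogonal and symplectic, and in three
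dimensions a top block of order three is uniformized by a genus-zero group $\Gamma_0(\ell)^+$.

All four theorems are unconditional, and none uses a guessed operator or a machine computation. Their scope has two
limits. Theorem~\ref{thm:variables} starts from a series already known to be a diagonal or a vanishing period, so it
does not prove Christol's conjecture~\cite{Christol90} that every globally bounded D-finite series is a diagonal.
Theorem~\ref{thm:modular} takes the order of $L_2$ as its input, and we do not determine that order for particular
lattices; for the hyperkagome lattice we have only quoted~\cite{NM}. We do not know which of the $44$ levels are
realized by crystals.

\end{document}
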